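# Twist classes of polygon dissections in every codimension: uniform asymptotics and unimodality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devadoss and Read gave a recursion for the number of dissections of an $n$-gon into $m$ cells up to rotation, reflection and twisting. We prove a single asymptotic formula for this number, with relative error $O(1/n)$ uniformly for $2\le m\le n-2$. For all large $n$ we prove that the sequence is unimodal in $m$, and that it is log-concave everywhere except at $m=2$. We also prove the corresponding results for series-reduced trees.

## 1. Introduction

Consider unlabelled trees with $n$ leaves and $m\ge1$ internal vertices, each of degree at least three. Put $d=n-m-2\ge0$. We treat the two families enumerated in [DR] together, distinguishing them by a parameter $\kappa$.

* **Classes** ($\kappa=2$). Each internal vertex carries a cyclic order of its edges, up to reversal. Dually, these are dissections of an $n$-gon into $m$ cells up to rotation, reflection and twisting along diagonals. They are the classes of $d$-dimensional faces of the associahedron $K_{n-1}$, or the $S_n$-orbits of $d$-cells of $\overline{\mathcal M}_{0,n}(\mathbb R)$.
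* **Trees** ($\kappa=1$). There is no extra structure. These are the $S_n$-orbits of strata of $\overline{\mathcal M}_{0,n}(\mathbb C)$.

In either family, write $f_{m,n}=f(m,d)$ for the number of objects.

### Previous results

The main theorem of Devadoss and Read [DR] determines the number of classes recursively, through a Pólya functional equation. The recursion for trees goes back to Harary and Prins [HP]. When twisting is not allowed, Lisoněk [Li] proved quasi-polynomiality for fixed $m$, and Bowman and Regev [BoR] found explicit formulas. These results do not cover twisting.

Otter [O] found the asymptotics for $d=0$. The general theory of multivariate generating functions [BeR, D, FS] applies when $m/n$ stays in a compact subset of $(0,1)$. Fixed $m$ and fixed $d$ also yield to standard methods. I regard these three cases as known. For a related array, the Betti numbers of $\overline{\mathcal M}_{0,n}/S_n$, Choi, Kiem and Lee [CKL] prove asymptotics and log-concavity in each fixed degree.

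Estimates that are uniform near the boundary directions are known for large powers [G, Ll] and for certain linear recurrences [EFLW]. To my knowledge, no formula valid for all $m$, and no unimodality theorem, was known for either family above. The difficulty is that as $m/n\to0$ the radius of convergence in the variable marking $m$ collapses to zero. At the same time, the Pólya terms have poles at roots of unity that accumulate at the limiting saddle point.

### New results

For $m\ge2$ put $M=\kappa(m-2)+2$ and
$$
\sigma_m=\frac{[s^{m-2}]\,H_1(s)^m}{m(m-1)},\qquad
H_1(s)=\begin{cases}\dfrac{2-s}{2-2s}&\text{for classes,}\\[2mm] e^s&\text{for trees.}\end{cases}
$$
For classes, $\sigma_2,\sigma_3,\ldots=\frac12,\frac14,\frac7{24},\frac7{16},\ldots$. For trees, $\sigma_m=m^{m-2}/m!$.

**Theorem 1.** For each family there are real-analytic functions $g$ and $h>0$ on $(0,1]$, given in (4) below, such that uniformly for all $m\ge2$ and $d\ge0$,
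$$
f(m,d)=\sigma_m\binom{d+M-1}{d}\,h(\alpha)\,e^{m g(\alpha)}\Bigl(1+O\Bigl(\frac1n\Bigr)\Bigr),\qquad \alpha=\frac m{m+d}.
$$
As $\alpha\to0$ we have $h(\alpha)=1+O(\alpha)$ and $g(\alpha)=-\gamma\alpha+O(\alpha^2)$. Here $\gamma=3-2\sqrt2$ for classes and $\gamma=\frac3e-1-\frac1{4e^2}$ for trees.

Fluctuations of relative size $1/n$ do occur, since $f_{2,n}=\lfloor n/2\rfloor-1$.

**Corollary 2.** Let $n\to\infty$.

(a) If $2\le m=o(n^{2/3})$, the number of classes satisfies
$$f_{m,n}\sim\sigma_m\frac{n^{2m-3}}{(2m-3)!}\,e^{-(3-2\sqrt2)m^2/n}.$$
In particular, the fixed-$m$ asymptotic formula persists for $m=o(\sqrt n)$ and fails at order $\sqrt n$.

(b) If $d=o(\sqrt n)$, then in both families, with the positive constants defined in §2,
$$f(m,d)\sim A(0)\,\tau(0)^{-m}m^{-5/2}\,\frac{(\mu'(0)m)^d}{d!}.$$

**Theorem 3.** There is $n_0$ such that, in both families and for all $n\ge n_0$,
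$$f_{m,n}^2>f_{m-1,n}\,f_{m+1,n}\qquad(3\le m\le n-3).$$
At $m=2$ the weak inequality holds for trees and fails for classes. In both families the whole sequence $f_{1,n},\dots,f_{n-2,n}$ is unimodal.

We do not compute $n_0$. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

## 2. Generating functions

Give each object the weight $t^my^d$, so that an internal vertex of degree $k$ has weight $ty^{k-3}$. Let $T(t,y)$ count objects rooted at a leaf, and put $T_j=T(t^j,y^j)$. Let $G_k$ be the dihedral group on $k$ points for classes, and the symmetric group for trees. With $\operatorname{Cyc}$ denoting the cycle index, set
$$
Z(t,s,y)=y^{-3}\sum_{k\ge3}\operatorname{Cyc}\bigl(G_k;\,y(1+s),\,y^2(1+T_2),\,y^3(1+T_3),\dots\bigr),\qquad K=\partial_sZ .
$$
As in [DR, §§3–4], the theorems of Pólya and Otter give
$$
T=tK(t,T,y),\qquad \sum f(m,d)t^my^d=tZ(t,T,y)-\tfrac12(T^2-T_2).\tag{1}
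$$
For classes,
$$
K=\frac{(1+s)^2}{2(1-y-ys)}+\frac{(1+y+ys)(1+Q)}{2(1-y^2)},\qquad Q=\frac{T_2}{1-y^2-y^2T_2}.\tag{2}
$$
For trees,
$$
K=\frac1{1-y}\Bigl(1+s+\frac{e^{ys+y^2Q}-1-ys}{y^2}\Bigr),\qquad Q=\sum_{j\ge2}\frac{y^{j-2}T_j}{j}.\tag{3}
$$
We split the second series in (1) as $P+R$, where
$$
P=t\int_0^TK(t,s,y)\,ds-\frac{T^2}2=\sum_mP_m(y)t^m,\qquad R=tZ(t,0,y)+\frac{T_2}2 .
$$
The series $T,K,Q,R$ have nonnegative coefficients.

For $0\le r<1$, put $\eta=1-r$. Let $\tau=\tau(r)$ be the radius of convergence of $T(\cdot,r)$, and put $T^*=T(\tau,r)$. Define
$$
\mu=-\frac{r\tau'}{\tau},\qquad v=r\mu',\qquad x=\frac{\kappa}{\kappa+\mu},\qquad
A(r)=\sqrt{\frac{\bigl(t\,\partial_t(tK)\bigr)^3}{2\pi\, tK_{ss}}}\ \Bigg|_{(t,s,y)=(\tau,T^*,r)} .
$$
We show in §4 that $\mu$ is an increasing analytic bijection $[0,1)\to[0,\infty)$. Given $\alpha$, choose $r$ with $\mu(r)=1/\alpha-1$, and set
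$$
g(\alpha)=\log\frac{\rho_1x^\kappa}{\tau}+\mu\log\frac{1-x}{r},\qquad
h(\alpha)=\frac{A(r)}{a_1}\sqrt{\frac\mu v}\;x^{3/2-2\kappa}.\tag{4}
$$
At $r=0$ these are interpreted as limits. The constants are
$$
(\rho_1,a_1)=\Bigl(6-4\sqrt2,\ \frac{3-2\sqrt2}{2^{1/4}\sqrt\pi}\Bigr)\ \text{ for classes},\qquad
(\rho_1,a_1)=\Bigl(\frac1e,\ \frac1{\sqrt{2\pi}}\Bigr)\ \text{ for trees}.
$$

## 3. Bounds on the whole unit disc

**Lemma 4.** Let $0\le r<1$.

(a) We have $\eta^\kappa/4\le\tau<\eta^\kappa/2$, $\ T^*\le8\eta^{\kappa-1}$, and $T^*=\tau K(\tau,T^*,r)$. For classes, also $1-r-rT^*\ge\eta/8$.

(b) For $0\le t\le\sqrt\tau$,
$$Q(t,r)\le Ct^2/\tau,\qquad 1/\eta\le K(t,T^*,r)\le C/\eta,\qquad R(t,r)\le C/\eta .$$

*Proof.* (a) For classes, $T$ is dominated coefficientwise by the series of plane trees. That series satisfies $\tilde T=t(1+\tilde T)^2/(1-r-r\tilde T)$ and has radius of convergence $\eta^2/4$. So $\tau\ge\eta^2/4$.

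Suppose $t>0$ and $T=T(t,r)<\infty$, and put $w=1/(1+T)$. Keeping only the first summand of (2) in (1) gives $w>r$ and
$$t/2<(1-w)(w-r)\le\eta^2/4 .$$
Let $t\uparrow\tau$. Since $1-w\le\eta$, in the limit $w-r\ge\eta/8$, and hence $w\ge1/8$. Therefore $T^*=(1-w)/w\le8\eta$ and $1-r-rT^*=(w-r)/w\ge\eta/8$. The displayed inequality now applies at $t=\tau$ and gives $\tau<\eta^2/2$.

For trees, an object is determined by a plane rooted tree on its internal vertices and the number of leaves at each of them. So $[t^m]T\le(4/\eta)^m$. Also (3) gives $T\ge(t/\eta)(1+T+T^2/2)$. Hence $\tau\le\eta/(1+\sqrt2)$ and $T^*\le2\eta/\tau\le8$.

In both cases the equation for $T^*$ follows by monotone convergence.

(b) For $j\ge2$ we have $t^j\le\tau$, so $T(t^j,r^j)\le t^jT^*/\tau$. Together with (a), $t<2^{-1/2}$ and $K(0,0,r)=1/\eta$, this gives the bounds on $Q$ and $K$.

It remains to bound $Z(t,0,r)$. For classes, the $j$-th argument of the cycle index is at most $\beta^j$, where $\beta=r(1+T^*)\le1-\eta/8$. Hence $Z\le(1+T^*)^3/(1-\beta)\le C/\eta$. For trees, hold the numbers $T_j$ fixed and increase the explicit $y$ to $r'=\max(r,\frac12)$. This gives $Z\le8(1-r')^{-1}\exp\sum_{j\ge2}T_j/j\le C/\eta$. ∎

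For $y=re^{i\theta}$ with $|\theta|\le\pi$, put
$$\chi=\frac{|1-y|}{\eta},\qquad\text{so that}\qquad \chi^2=1+\frac{4r\sin^2(\theta/2)}{\eta^2}.$$

**Lemma 5.** For all $|y|=r<1$ and all $m$,
$$|P_m(y)|\le C\eta^{2\kappa-2}\,\tau(r)^{-m}\chi^{-cm}.$$

*Proof.* Put $\bar K(t)=K(t,T^*,r)$. We first show that, for an absolute constant $c_1>0$,
$$|K(t,s,y)|\le\chi^{-c_1}\bar K(|t|)\qquad(|t|\le\sqrt\tau,\ |s|\le T^*).\tag{5}$$
For trees this is immediate from (3).

For classes, expand the first summand of (2) in powers of $ys/(1-y)$. Its modulus is at most $\chi^{-1}$ times its value at $(s,y)=(T^*,r)$. By Lemma 4, that value is at least a fixed fraction $p>0$ of $\bar K$. Hence $|K|/\bar K\le1-p+p/\chi$. The second summand equals
$$\frac{1+Q}{2(1-y)}\Bigl(1+\frac{ys}{1+y}\Bigr),$$
and $|s/(1+y)|\le8$. Hence also $|K|/\bar K\le C/\chi$. Using the first bound for $\chi\le C^2$ and the second for $\chi\ge C^2$ proves (5).

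The function $\log\bar K$ is convex in $\log t$. Moreover $\bar K(\sqrt\tau)\le C\bar K(\tau)$ and $\tau^{-1/2}\ge\sqrt2$. So there is an absolute constant $C_1$ with
$$\bar K(\lambda\tau)\le\lambda^{C_1}\bar K(\tau)\qquad(1\le\lambda\le\tau^{-1/2}).$$
Note that $\chi\le2/\eta\le1/\tau$. Choose $c\le\frac12$ with $c(1+C_1)\le c_1$. Then for $|t|<\tau\chi^c$ and $|s|\le T^*$,
$$|tK(t,s,y)|<\tau\bar K(\tau)=T^* .$$
By Rouché's theorem, $s=tK(t,s,y)$ has exactly one root in $|s|<T^*$. This root is holomorphic in $t$ and equals $T(t,y)$. Thus $P(\cdot,y)$ is holomorphic on $|t|<\tau\chi^c$ and bounded there by $\frac32(T^*)^2$. Cauchy's inequality finishes the proof. ∎

## 4. Asymptotics of $P_m(y)$

We remove the degeneration at $y=1$ by rescaling. For $|y|<1$ put
$$H_y(z,s)=(1-y)\,K\bigl(z(1-y)^\kappa,\ (1-y)^{\kappa-1}s,\ y\bigr).$$
With $Q$ evaluated at $t=z(1-y)^\kappa$, this reads
$$
H_y=\begin{cases}\dfrac{(1+(1-y)s)^2}{2(1-ys)}+\dfrac{1+Q}2\Bigl(1+\dfrac{y(1-y)s}{1+y}\Bigr)&\text{for classes,}\\[3mm]
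1+s+y^{-2}\bigl(e^{ys+y^2Q}-1-ys\bigr)&\text{for trees.}\end{cases}\tag{6}
$$
Setting $y=1$ and $Q=0$ gives the function $H_1$ of §1.

For any $H(z,s)$ holomorphic near the origin, let $b(z)$ solve $b=zH(z,b)$, and define
$$p(z)=z\int_0^{b}H(z,s)\,ds-\frac{b^2}2=\sum_mp_m(H)z^m .$$
Then $P_m(y)=(1-y)^{-M}p_m(H_y)$. Writing $\Theta=zH$, we have $p'(z)=\int_0^b\Theta_z\,ds$. In particular, Lagrange inversion gives $p_m(H_1)=\sigma_m$.

The next lemma is the usual square-root singularity analysis [D, Ch. 2; FS, §VII.4], with the function $H$ itself as the parameter.

**Lemma 6.** Let $r\in[0,1]$. There are a bidisc $\Delta$ and a ball $\mathcal B$ about $H_r$, in the Banach space of bounded holomorphic functions on $\Delta$, such that uniformly on $\mathcal B$,
$$p_m(H)=a(H)\rho(H)^{-m}m^{-5/2}E_m(H),\qquad E_m(H)=1+\frac{e_1(H)}m+O(m^{-2}).$$
Here $a,\rho,e_1$ are bounded and holomorphic, and $\operatorname{Re}a$ and $\operatorname{Re}\rho$ have positive lower bounds.

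*Proof.* First take $H=H_r$. Let $\rho_0$ be the radius of convergence of $b$, and put $b_0=b(\rho_0)$. The function $H_r$ is holomorphic near the closed bidisc $|z|\le\rho_0$, $|s|\le b_0$. For $r<1$ this follows from Lemma 4. For $r=1$ it is clear, because $(\rho_0,b_0)$ equals $(6-4\sqrt2,\,2-\sqrt2)$ or $(1/e,1)$. Let $\Delta$ be any sufficiently small enlargement of this bidisc.

The coefficients of $H_r$ are nonnegative, and those of $1,s,s^2$ are positive. So $[z^m]b>0$ for all $m\ge1$. On $(0,\rho_0)$ we have $b'(1-\Theta_s)=\Theta_z>0$, and hence $\Theta_s<1$. Pringsheim's theorem and the implicit function theorem then force $\Theta_s(\rho_0,b_0)=1$.

At every other point of $|z|\le\rho_0$ we have $|b(z)|<b_0$, so $|\Theta_s|<1$. Near such a point, the implicit function theorem continues $b$ holomorphically in $(z,H)$.

At $(\rho_0,b_0)$ we have $\Theta_z>0$ and $\Theta_{ss}>0$. For $H$ near $H_r$, solve $s=\Theta(z,s)$ locally for $z$ as a function of $s$. This function has a unique nearby critical point $\beta(H)$, which is nondegenerate. Let $\rho(H)$ be the critical value. Both are holomorphic in $H$. Inverting gives a convergent expansion
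$$b=\beta-\sqrt{2\rho\,\Theta_z/\Theta_{ss}}\;X+\cdots,\qquad X=\sqrt{1-z/\rho},$$
with coefficients holomorphic in $H$.

Cover $|z|\le\rho_0$ by finitely many of these neighbourhoods and take $\mathcal B$ small. The local solutions agree on overlaps, by uniqueness of simple roots. So $b$ continues, with uniform bounds, to a fixed disc of radius greater than $\rho_0$, slit along $\rho(H)[1,\infty)$.

Now apply the transfer theorem [FS, Theorems VI.1 and VI.3] to $zp'(z)$, expanded in powers of $X$. This gives the stated expansion, with
$$a=\sqrt{(\rho\,\Theta_z)^3/(2\pi\Theta_{ss})}\quad\text{evaluated at }(\rho,\beta).\qquad∎$$

The constants $\rho_1,a_1$ of §2 are $\rho(H_1)$ and $a(H_1)$.

### The domain of validity

By Lemma 4, $Q(t,y)$ is holomorphic on the open set where $|y|<1$ and $4|t|^2<(1-|y|)^\kappa$. This set contains $\{|t|\le\tau(r)\}\times\{r\}$ for each $r\in[0,1)$. So for such $r$, the map $y\mapsto H_y$ is holomorphic from a small disc about $r$ into the corresponding ball $\mathcal B$.

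At $r=1$ we use a region tangent to the unit circle from inside. Put
$$\omega(y)=\frac{|1-y|^2}{1-|y|}\ge|1-y|,\qquad \Omega_1=\{|y|<1:\ \omega(y)<\delta\},$$
where $\delta>0$ is small and fixed. On $\Omega_1$, Lemma 4(b) gives $|Q|\le C\omega^\kappa$ in (6). Hence $\|H_y-H_1\|\le C\omega(y)$, and $y\mapsto H_y$ maps $\Omega_1$ holomorphically into the ball about $H_1$. Applying the Schwarz lemma on that ball to $\rho$, to $a$, and to $E_m-1=O(1/m)$ gives
$$
\rho(H_y)=\rho_1+O(\omega),\quad a(H_y)=a_1+O(\omega),\quad E_m(H_y)=E_m(H_1)+O(\omega/m)\qquad(y\in\Omega_1).\tag{7}
$$

Let $\Omega\supset[0,1)$ be the union of $\Omega_1$ and finitely many of the discs. Uniformly on $\Omega$,
$$
P_m(y)=A(y)\,\tau(y)^{-m}m^{-5/2}E_m(H_y),\tag{8}
$$
where $\tau(y)=(1-y)^\kappa\rho(H_y)$ and $A(y)=(1-y)^{2\kappa-2}a(H_y)$. These functions are single-valued, because (8) determines them. They extend the functions defined in §2.

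### The saddle point

Compare (8) with Lemma 5 and let $m\to\infty$. This gives
$$|\tau(y)|\ge\tau(|y|)\,\chi^c\qquad(y\in\Omega).\tag{9}$$
For fixed $r$,
$$\log\frac{\tau(re^{i\theta})}{\tau(r)}=-i\mu\theta+\frac{v\theta^2}2+O(\theta^3).$$
So (9) implies $v\ge cr/\eta^2$. Hence $\mu'\ge c/\eta^2$ on $[0,1)$, including $r=0$ by continuity.

For $r$ near $1$, Cauchy's estimates on the disc $|y-r|\le\eta/2$, together with (7), give
$$\mu=\kappa/\eta+O(1),\qquad v=\kappa/\eta^2+O(1/\eta).\tag{10}$$
Thus $\mu:[0,1)\to[0,\infty)$ is an increasing bijection, with $\mu\asymp r/\eta$ and $v\asymp r/\eta^2$. The functions $\mu/v$ and $(1-x)/r$ are analytic and positive at $r=0$. It follows that $g$ and $h>0$ are analytic on $(0,1]$.

From now on $r$ is determined by $\mu(r)=d/m$. Then
$$\eta\asymp m/n,\qquad r\asymp d/n.\tag{11}$$

## 5. Extracting the coefficient of $y^d$

Laplace's method alone would leave an error $O(1/m+1/d)$. To obtain $O(1/n)$, we compare with an exact Poisson integral when $d/n$ is small and with an exact Gamma integral when $m/n$ is small.

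**Lemma 7.** Fix $0<\delta_0<1<B$. Let $0<\varepsilon\le1$, $L\ge\delta_0$ and $\nu\ge1$. For $j=0,1$, let $S_j,q_j$ be continuous on $J=[-L,L]\cup\{u\in\mathbb C:|u|<\delta_0\}$ and holomorphic on the disc. Assume that:

* $q_j(0)=1$, $S_j(0)=S_j'(0)=0$, and $S_j''(0)$ is real;
* on $J$, $\ |S_j|+|q_j|\le B(1+|u|)^B$ and $|S_1-S_0|+|q_1-q_0|\le B\varepsilon(1+|u|)^B$;
* on $[-L,L]$, $\ \operatorname{Re}S_j\ge\delta_0\log(1+u^2)$;
* either $L\le B$, or $\nu$ is sufficiently large in terms of $\delta_0$ and $B$.

Then the integrals
$$I_j=\sqrt{\nu S_j''(0)/2\pi}\int_{-L}^Lq_je^{-\nu S_j}\,du$$
satisfy $I_1-I_0=O(\varepsilon/\nu)$, with a constant depending only on $\delta_0$ and $B$.

*Proof.* In this proof, constants may depend on $\delta_0$ and $B$. Interpolate linearly between $(S_0,q_0)$ and $(S_1,q_1)$. Call the interpolants $S,q$, and let a dot denote the derivative in the interpolation parameter. Put $V=S''(0)$, so that $V\asymp1$ and $\dot V=O(\varepsilon)$. Then
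$$\dot I=\sqrt{\nu V/2\pi}\int_{-L}^LGe^{-\nu S}\,du,\qquad G=\dot q+q\Bigl(\frac{\dot V}{2V}-\nu\dot S\Bigr).$$
The range $|u|\ge\delta_0/2$ contributes $O(\varepsilon e^{-c\nu})$. For $|u|\le\delta_0/2$, Taylor's theorem gives constants $k_1,k_3=O(\varepsilon)$ such that
$$G=\frac{\dot V}{2V}(1-\nu Vu^2)+k_1u+k_3\nu u^3+O\bigl(\varepsilon(u^2+\nu u^4)\bigr),$$
$$e^{-\nu S}=e^{-\nu Vu^2/2}\Bigl(1-\frac{\nu S'''(0)u^3}6\Bigr)+O\bigl((\nu u^4+\nu^2u^6)e^{-c\nu u^2}\bigr).$$
Therefore
$$Ge^{-\nu S}=\frac{\dot V}{2V}(1-\nu Vu^2)e^{-\nu Vu^2/2}+(\text{an odd function})+O\bigl(\varepsilon u^2(1+\nu u^2)^3e^{-c\nu u^2}\bigr).$$
The first term has integral zero over $\mathbb R$, and its tails are $O(\varepsilon e^{-c\nu})$. The last term has integral $O(\varepsilon\nu^{-3/2})$. Hence $\dot I=O(\varepsilon/\nu)$. ∎

Let $m_0$ be a large constant, and suppose $m\ge m_0$ and $d\ge1$. With $y=re^{i\theta}$, Cauchy's formula gives $[y^d]P_m=WI$, where
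$$
W=\frac{P_m(r)\,r^{-d}}{\sqrt{2\pi mv}},\qquad I=\sqrt{\frac{mv}{2\pi}}\int_{-\pi}^{\pi}\phi\,d\theta,\qquad \phi=\frac{P_m(y)}{P_m(r)}e^{-id\theta}.
$$
Lemma 5 and (8) show that, on the whole circle,
$$|\phi|\le Cm^{5/2}\chi^{-cm}.\tag{12}$$
For $y\in\Omega$ we have $\phi=q_1e^{-m\Psi}$, where
$$q_1=\frac{A(y)E_m(H_y)}{A(r)E_m(H_r)},\qquad \Psi=\log\frac{\tau(y)}{\tau(r)}+i\mu\theta .$$
By (9), $\operatorname{Re}\Psi\ge c\log\chi$ for real $\theta$.

Define the Stirling factors
$$\lambda_d=\sqrt{2\pi d}\,\frac{d^de^{-d}}{d!},\qquad \lambda_m^*=\sqrt{2\pi\kappa m}\,\frac{(\kappa m)^{M-1}e^{-\kappa m}}{(M-1)!}.$$
They are bounded away from zero, with $\lambda_d=1+O(1/d)$ and $\lambda^*_m=1+O(1/m)$.

**Proposition 8.** Uniformly for $m\ge m_0$ and $d\ge1$,
$$f(m,d)=W\lambda_d\lambda_m^*\bigl(1+O(1/n)\bigr).$$

*Proof.* We first dispose of $R$. Lemma 4(b) gives $[t^my^d]R\le C\eta^{-1}\tau^{-m/2}r^{-d}$, while (8) gives $W\ge c\eta^3m^{-3}\tau^{-m}r^{-d}$. Since $\tau\le\eta/2$,
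$$W^{-1}[t^my^d]R\le Cm^3\eta^{-4}\tau^{m/2}=O(\eta/m)=O(1/n).\tag{13}$$

It remains to estimate $I$. Fix a sufficiently small $r_0>0$. In each of the following cases, the lower bound on $\operatorname{Re}S_1$ required by Lemma 7 follows from $\operatorname{Re}\Psi\ge c\log\chi$.

*Case 1: $r\le r_0$.* Here $m\asymp n$, and the disc $|y|\le3r_0$ lies in $\Omega$. Apply Lemma 7 with $u=\theta$, $L=\pi$, $\nu=d$, $\varepsilon=r$, and
$$S_1=\Psi/\mu,\qquad S_0=1-e^{iu}+iu,\qquad q_0=1.$$
We have $\log(\tau(y)/\tau(0))=-\mu'(0)y+O(y^2)$ and $\mu=\mu'(0)r+O(r^2)$. So $S_1-S_0=O(r)$, and also $q_1-q_0=O(r)$. Since $I_0=\lambda_d$ exactly, we get $I=\lambda_d+O(r/d)=\lambda_d+O(1/n)$.

*Case 2: $r_0\le r\le1-r_0$.* Here $m\asymp d\asymp n$. Take $u=\theta$, $L$ a small constant, $\nu=m$, $\varepsilon=1$, $S_1=\Psi$, $S_0=u^2/2$ and $q_0=1$. By (12), the rest of the circle contributes an exponentially small amount. Thus $I=1+O(1/n)$.

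*Case 3: $\eta\le r_0$.* Here $d\asymp n$. Take $u=\theta/\eta$, $L=\sqrt{\delta/(2\eta)}\ge2$, $\nu=m$, $\varepsilon=\eta$, and
$$S_1=\Psi,\qquad S_0=\kappa\bigl(\log(1-iu)+iu\bigr),\qquad q_0=(1-iu)^{2\kappa-2}.$$
For real $|u|\le L$ we have $\omega(y)\le\eta(1+u^2)<\delta$. For complex $|u|<\frac14$ we have $\omega(y)\le5\eta$. On both sets,
$$1-y=\eta(1-iu)\bigl(1+O(\eta(1+|u|))\bigr).$$
Together with (7) and (10), this verifies the hypotheses of Lemma 7.

Extended over all of $\mathbb R$, the model integral is
$$\sqrt{\kappa m/2\pi}\int_{\mathbb R}(1-iu)^{-M}e^{-i\kappa mu}\,du=\lambda_m^*,$$
by Fourier inversion for the Gamma density. Using (12), the parts of this integral and of $I$ with $|u|>L$ are at most
$$Cm^3\int_L^\infty(1+u^2)^{-cm}\,du\le Cm^32^{-2cm}L^{-2}=O(\eta/m).$$
Hence $I=\lambda_m^*+O(\eta/m)=\lambda_m^*+O(1/n)$.

In all three cases, any Stirling factor that does not appear equals $1+O(1/n)$. ∎

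## 6. Proofs of Theorem 1 and Corollary 2

### Large $m$

Let $m\ge m_0$. Then $E_m(H_r)=E_m(H_1)(1+O(1/n))$. For $\eta\le r_0$ this follows from (7) and (11). Otherwise $m\asymp n$, and it follows from Lemma 6. Also
$$m^{-5/2}E_m(H_1)=\sigma_m\rho_1^m/a_1 .$$
Suppose $d\ge1$. Since $x=\kappa m/(d+\kappa m)$, Stirling's formula for $(d+M-1)!$ gives
$$\lambda_d\lambda_m^*=\binom{d+M-1}{d}\sqrt{2\pi d\,x}\,(1-x)^dx^{M-1}\bigl(1+O(1/n)\bigr).$$
Substituting these relations and (8) into Proposition 8 yields
$$
f(m,d)=\sigma_m\binom{d+M-1}{d}\frac{A(r)}{a_1}\sqrt{\frac\mu v}\;x^{3/2-2\kappa}\Bigl(\frac{\rho_1x^\kappa}{\tau}\Bigr)^m\Bigl(\frac{1-x}r\Bigr)^d\bigl(1+O(1/n)\bigr).
$$
This is the formula of Theorem 1. For $d=0$ we have $r=0$, $h(1)=A(0)/a_1$ and $g(1)=\log(\rho_1/\tau(0))$. The formula then follows directly from (8) and Lemma 4(b).

### Behaviour of $g$ and $h$ at zero

By (10), $x=\eta+O(\eta^2)$ and $\eta=\kappa\alpha+O(\alpha^2)$. Then (7) and (10) give $h=1+O(\alpha)$. Next,
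$$g=\log\frac{\rho_1}{\rho(H_r)}+\kappa\log\frac x\eta+\mu\log\frac{1-x}{1-\eta}.$$
Because $\mu=\kappa(1-x)/x$, the last two terms cancel to first order in $x-\eta$, and their sum is $O(\eta^2)$.

In (6) we have $Q=O(\eta^2)$ for classes. For trees, Lemma 4 gives $T_2=t^2/(1-r^2)+O(|t|^4/\eta^2)$ and $\sum_{j\ge3}|T_j|=O(|t|^3/\eta)$, so $Q=z^2\eta/4+O(\eta^2)$. Hence $H_r=H_1+\eta\dot H+O(\eta^2)$ in norm, where
$$
\dot H=\begin{cases}\dfrac s{1-s}-\dfrac s{2(1-s)^2}+\dfrac s4&\text{for classes,}\\[2mm](2-s+z^2/4)e^s-2-s&\text{for trees.}\end{cases}
$$
Differentiate $\beta=\rho H(\rho,\beta)$ at $H_1$ in the direction $\dot H$. Since $\rho_1H_1'(\beta)=1$, we get $\dot\rho/\rho_1=-\dot H/H_1$, evaluated at $(\rho_1,\beta(H_1))$. Thus
$$g=\kappa\alpha\,\dot H/H_1+O(\alpha^2).$$
For classes, at $s=2-\sqrt2$, the quotient $\dot H/H_1$ equals $-(3-2\sqrt2)/2$. For trees, at $(z,s)=(1/e,1)$, it equals $1-3/e+1/(4e^2)$. These give the stated values of $\gamma$.

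### Bounded $m$

Let $2\le m<m_0$. Now $h(\alpha)e^{mg(\alpha)}=1+O(1/n)$, so it suffices to prove
$$f_{m,n}=\ell_mn^{M-1}+O(n^{M-2}),\qquad \ell_m=\frac{\sigma_m}{(M-1)!}.\tag{14}$$
Number the internal vertices. They form a tree on $\{1,\dots,m\}$ with degrees $k_i$, and vertex $i$ carries $l_i$ leaves, where $\sum l_i=n$.

For classes, the number of cyclic orders up to reversal at vertex $i$, with indistinguishable leaves, is
$$w_{k_i}\binom{l_i+k_i-1}{k_i-1},\qquad w_1=1,\quad w_k=\frac{(k-1)!}2\ \ (k\ge2),$$
rounded up when $k_i=2$. Since $\sum k_i=M$, the sum of the unrounded products over all $(l_i)$ is $\binom{n+M-1}{M-1}\prod w_{k_i}$. The rounding, the constraints $k_i+l_i\ge3$, and the terms with two equal $l_i$ each affect this sum by $O(n^{M-2})$.

An object with distinct $l_i$ has exactly $m!$ numberings. There are $(m-2)!/\prod(k_i-1)!$ labelled trees with given degrees. So the sum of $\prod w_{k_i}$ over labelled trees is $(m-2)!\,[s^{m-2}]H_1^m=m!\,\sigma_m$. This proves (14) for classes.

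For trees there are no cyclic orders, and the same argument starts from the count $m^{m-2}\binom{n+m-1}{m-1}$. Theorem 1 is proved. ∎

### Proof of Corollary 2

For (a), the binomial coefficient is
$$\frac1{(2m-3)!}\prod_{j=-m-1}^{m-5}(n+j)=\frac{n^{2m-3}}{(2m-3)!}\exp O\Bigl(\frac mn+\frac{m^3}{n^2}\Bigr),$$
and $mg(\alpha)=-\gamma m^2/n+O(m^3/n^2)$.

For (b), the binomial coefficient is asymptotic to $(\kappa m)^d/d!$. Expanding (4) at $r=0$ gives
$$mg(\alpha)=m\log\frac{\rho_1}{\tau(0)}+d\log\frac{\mu'(0)}\kappa+O(d^2/m).$$
Finally, $\sigma_m\sim a_1\rho_1^{-m}m^{-5/2}$ and $h(\alpha)\to A(0)/a_1$. ∎

## 7. Proof of Theorem 3

Suppose the strict inequality fails along a sequence with $n\to\infty$, $m\ge3$ and $d\ge1$. After passing to a subsequence, either $d$ is constant, or $m$ is constant, or both tend to infinity. We rule out each case.

**Constant $d$.** By Corollary 2(b), $f_{m,n}^2/(f_{m-1,n}f_{m+1,n})\to(d+1)/d>1$.

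**Constant $m$.** Formula (14) holds for every fixed $m\ge2$, and $M$ is affine in $m$. So it suffices to show $\ell_m^2>\ell_{m-1}\ell_{m+1}$ for $m\ge3$.

For trees, $\ell_{m+1}/\ell_m=(1+1/m)^{m-2}/m$. Its logarithmic derivative is $\log(1+\frac1m)-\frac1m-\frac{m-2}{m(m+1)}$, which is negative for $m\ge2$.

For classes, $(\ell_2,\ell_3,\ell_4)=(\frac12,\frac1{24},\frac7{2880})$, which settles $m=3$. Expanding $H_1^m=\bigl(1+\frac s{2(1-s)}\bigr)^m$ gives, for $m\ge3$,
$$\frac{\sigma_m}{(m-2)!}=\sum_{i+j=m-3}\binom{m-3}{i}\frac{2^{-i-1}}{(i+1)!}\cdot\frac1{(j+2)!}.$$
Walkup's theorem [W] states that the binomial convolution of two positive log-concave sequences is log-concave. So for $m\ge4$,
$$\frac{\sigma_{m-1}\sigma_{m+1}}{\sigma_m^2}\le\frac{m-1}{m-2}<\frac{(2m-1)(2m-2)}{(2m-3)(2m-4)}.$$
This is the required inequality.

**Both $m$ and $d$ tend to infinity.** By (11), $\nu=mr\to\infty$. Put
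$$f_j=f(m+j,d-j)\quad(j=0,\pm1),\qquad \Lambda=\frac r{\tau(r)}\,e^{-5/(2m)}.$$
We compute all three numbers on the same circle $|y|=r$. As in (13), the contribution of $R$ to $\Lambda^{-j}f_j/W$ is at most $Cm^3\eta^{-4}\tau^{(m-1)/2}=O(e^{-cm})$. Hence
$$\frac{\Lambda^{-j}f_j}{W}=\sqrt{\frac{mv}{2\pi}}\int_{-\pi}^\pi\frac{\Lambda^{-j}y^jP_{m+j}(y)}{P_m(r)}\,e^{-id\theta}\,d\theta+O(e^{-cm}).$$

Put $u=\theta/\eta$ and $V=v\eta^2/r\asymp1$, and fix a small $\delta_1>0$. The range $|u|>\delta_1$ contributes $O(e^{-c\nu})$. For $r\ge r_0$ this follows from Lemma 5, since then $\nu\asymp m$. For $r\le r_0$ it follows from (8) and (9), since the whole circle lies in $\Omega$.

On the complex disc $|u|\le2\delta_1$, uniformly in $r$, the point $y$ lies in $\Omega$, the function $q_1$ is bounded, and $\log(\tau(y)/\tau(r))=O(r)$. Near $r=1$ this follows from (7), and elsewhere from compactness. So for real $|u|\le\delta_1$,
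$$\phi=(1+O(u))\exp\bigl(-\nu Vu^2/2+O(\nu|u|^3)\bigr),\qquad |\phi|\le Ce^{-c\nu u^2},$$
where the last bound uses (9).

Lemma 6 gives $E_{m+j}/E_m=1+O(m^{-2})$. Therefore, by (8),
$$\Lambda^{-j}y^jP_{m+j}(y)=P_m(y)\,e^{j\xi}\bigl(1+O(m^{-2})\bigr),$$
where
$$\xi=i\theta-\log\frac{\tau(y)}{\tau(r)}=i\eta(1+\mu)u+O(u^2),\qquad \eta(1+\mu)\asymp1 .$$
Combining the three integrals, rescaling $u$ by $\sqrt\nu$ and using dominated convergence, we obtain
$$
\begin{aligned}
\frac{\Lambda^{-1}f_1+\Lambda f_{-1}-2f_0}{W}
&=\sqrt{\frac{\nu V}{2\pi}}\int_{-\delta_1}^{\delta_1}\phi\,\bigl(2\cosh\xi-2+O(m^{-2})\bigr)\,du+O(e^{-c\nu})\\
&=-\frac{\eta^2(1+\mu)^2}{V\nu}\,(1+o(1)).
\end{aligned}
$$
This is eventually negative. By the arithmetic–geometric mean inequality, $f_1f_{-1}<f_0^2$, a contradiction. This proves the strict inequality for $3\le m\le n-3$.

**The index $m=2$, and unimodality.** In both families $f_{1,n}=1$ and $f_{2,n}=\lceil(n-3)/2\rceil$. For classes, $f_{3,n}\sim n^3/24$, so log-concavity fails at $m=2$ for large $n$.

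For trees, three internal vertices form a path whose ends carry at least two leaves each and whose middle carries at least one. Hence
$$f_{3,n}=\sum_{j=0}^{n-5}\bigl(\lfloor j/2\rfloor+1\bigr)=\Bigl\lfloor\frac{(n-3)^2}4\Bigr\rfloor\le f_{2,n}^2 .$$

In both families, for $n\ge n_0$, the sequence $f_{2,n},\dots,f_{n-2,n}$ is positive and log-concave, and $f_{1,n}\le f_{2,n}$. So the whole sequence is unimodal. ∎
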